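\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\DFT}{\mathbf{F}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mP}{\bm{P}}
\newcommand{\mR}{\bm{R}}
\newcommand{\mX}{\bm{X}}
\newcommand{\mY}{\bm{Y}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\tu}{\tilde{\bm{u}}}
\newcommand{\tv}{\tilde{\bm{v}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\econst}{\mathrm{e}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Lnorm}[1]{\left\Vert #1\right\Vert_{L_2}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

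\begin{document}

\title{Random Spikes and Sines without Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropp proved that a random collection of spikes and sines in $\mathbb{C}^n$,
with up to a constant multiple of $n$ members, is strongly linearly independent
except with probability $\exp\{-n^{1/2-\eps}\}$. This note gives a short proof
in which Parseval's identity and the Cauchy--Schwarz inequality replace the
extrapolation method of Bourgain and Tzafriri. The argument also removes the
$\eps$ from the exponent and from the constant of proportionality.
\end{abstract}

\maketitle

\section{Introduction}

How many impulses and complex exponentials can one put together before a linear
dependence appears? In dimension $n$, the worst-case answer can be as small as
$2\sqrt{n}$, as Donoho and Stark observed \cite{DS89}. Tropp \cite{Tro08a}
showed that the answer is proportional to $n$ when the locations and the
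frequencies are both random.

The aim of this note is to deduce the random result from the worst-case one.
When a random vector is expanded in orthogonal polynomials, the large random
submatrix in the problem acts almost like a family of small fixed submatrices,
one for each term of the expansion. The estimate of Donoho and Stark handles
each of them.

\subsection{Spikes and Sines}

We give $\mathbb{C}^n$ the inner product $\ip{\vx}{\vy}=\vy^*\vx$. The symbol
$\norm{\cdot}$ stands for the Euclidean norm of a vector and the spectral norm
of a matrix, and $\vx(j)$ is the $j$th coordinate of $\vx$. The \emph{spikes}
are the standard basis vectors $\mathbf{e}_1,\dots,\mathbf{e}_n$. The
\emph{sines} are the vectors $\mathbf{f}_1,\dots,\mathbf{f}_n$ with coordinates
$\mathbf{f}_j(t)=n^{-1/2}\econst^{2\pi\mathrm{i}jt/n}$, and the discrete Fourier
transform (DFT) matrix $\DFT$ has $j$th row $\mathbf{f}_j^*$.

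Only two features of $\DFT$ matter here. Throughout, $\mA$ denotes an
$n\times n$ matrix that shares them:
\begin{equation}\label{eqn:class}
\norm{\mA}\le 1
\qquad\text{and}\qquad
\abs{a_{ij}}\le n^{-1/2}\quad\text{for all $i,j$.}
\end{equation}
For $I,J\subset\{1,\dots,n\}$, the submatrix with rows in $I$ and columns in
$J$ is $\mA_{IJ}$, and the orthogonal projector onto the coordinates in $I$ is
$\mP_I$. Upright $\mathrm{c}$ and $\mathrm{C}$ are positive universal constants.

\subsection{Linear Independence}

The number $\norm{\DFT_{\Omega T}}$ is the cosine of the least angle between
the span of the spikes indexed by $T$ and the span of the sines indexed by
$\Omega$. Hence these vectors are linearly independent exactly when
$\norm{\DFT_{\Omega T}}<1$. Following \cite{Tro08a}, we call them
\emph{strongly} linearly independent when the norm stays bounded away from one.

\subsection{Summary of Results}

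We prove one tail bound, Theorem~\ref{thm:tail}, for the norm of a random
submatrix of $\mA$. Both of the new theorems in \cite{Tro08a} follow by
substituting a value for its parameter, and both come out in a stronger form.
The proof quotes no result from the literature.

\subsection{Outline}

Section~\ref{sec:history} reviews earlier bounds and states the results.
Section~\ref{sec:proofs} contains the complete proof, and
Section~\ref{sec:future} lists some open questions. Appendix~\ref{app:sharp},
which the rest of the proof does not use, improves the leading term of the tail
bound.

\section{History and Results}\label{sec:history}

We sort the known bounds by how many of the two sets are random.

\subsection{Bounds for fixed sets}

The uncertainty principle of Donoho and Stark \cite{DS89} rests on an estimate
that holds for all sets $I$ and $J$:
\begin{equation}\label{eqn:ds}
\norm{\mA_{IJ}}\le\norm{\mA_{IJ}}_{\mathrm F}
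\le\sqrt{\frac{\abs{I}\abs{J}}{n}}
\le\frac{\abs{I}+\abs{J}}{2\sqrt{n}},
\end{equation}
where $\norm{\cdot}_{\mathrm F}$ is the Frobenius norm. It cannot be improved
in general. If $n$ is a square, then the \emph{Dirac comb}
$K=\{\sqrt n,2\sqrt n,\dots,n\}$ satisfies
$\sum_{j\in K}\mathbf{e}_j=\sum_{j\in K}\mathbf{f}_j$, so $\norm{\DFT_{KK}}=1$.

\subsection{Bounds when one set is random}

A \emph{random set} of a given cardinality is a uniformly distributed subset of
$\{1,\dots,n\}$ with that many elements. Cand\`es and Romberg \cite{CR06},
building on their work with Tao \cite{CRT06}, treated an arbitrary $T$ and a
random $\Omega$. They obtained strong linear independence, with a polynomially
small failure probability, when $\abs{T}+\abs{\Omega}$ is at most a small
multiple of $n/\sqrt{\log n}$. Their proof is a combinatorial computation of
trace moments. See \cite[Sec.~2]{Tro08a} for related results, all of which lose
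a logarithmic factor.

\subsection{Bounds when both sets are random}

From now on, $T$ and $\Omega$ are independent random sets. The main theorem of
\cite{Tro08a}, including its extension there to the class \eqref{eqn:class},
reads as follows.

\begin{thm}[Tropp]\label{thm:tropp}
For each $\eps>0$, there are numbers $\mathrm{c}(\eps)>0$ and $N(\eps)$ such
that the conditions $n\ge N(\eps)$ and
$\abs{T}+\abs{\Omega}\le\mathrm{c}(\eps)\,n$ imply
$$
\Prob{\norm{\mA_{\Omega T}}^2\ge0.5}\le\exp\bigl\{-n^{1/2-\eps}\bigr\}.
$$
In the range $\eps<1/2$ where this bound tends to zero, one can take
$\mathrm{c}(\eps)\ge\econst^{-\mathrm{C}/\eps}$.
\end{thm}

The original proof reduces to square submatrices and estimates the moments of
a submatrix whose expected order is one. It then passes to order proportional
to $n$ by the extrapolation method of Bourgain and Tzafriri \cite{BT91} (see
also \cite{Tro08b}), which relies on V.~A.~Markov's inequality for the
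coefficients of a polynomial. This last step is the source of the $\eps$. We
are not aware of an earlier proof that avoids it. The next result requires
none of these three steps.

\begin{thm}\label{thm:tail}
Let $\mA$ satisfy \eqref{eqn:class}. Let $\Omega$ and $T$ be independent random
sets with cardinalities $\alpha n$ and $\beta n$. For every $t>0$,
$$
\Prob{\norm{\mA_{\Omega T}}\ge\sqrt\alpha+\sqrt\beta+t}
\le3(n+1)^3\exp\bigl\{-t^2\sqrt n\bigr\}.
$$
\end{thm}

\begin{cor}\label{cor:main}
If $\abs{T}+\abs{\Omega}\le n/8$, then
$$
\Prob{\norm{\mA_{\Omega T}}^2\ge0.5}\le3(n+1)^3\exp\bigl\{-\sqrt n/25\bigr\}.
$$
In particular, Theorem~\ref{thm:tropp} holds with $\mathrm{c}(\eps)=1/8$ for
every $\eps>0$.
\end{cor}

The exponent has the right order. Let $n$ be a large square, and take
$\abs{T}=\abs{\Omega}=\lfloor n/16\rfloor$. Each set contains the Dirac comb
with probability at least
$((\abs{T}-\sqrt n)/n)^{\sqrt n}\ge17^{-\sqrt n}$. Therefore
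$\norm{\DFT_{\Omega T}}=1$ with probability at least $\econst^{-6\sqrt n}$.

\subsection{Random matrix theory}

The second theorem of \cite{Tro08a} concerns the rescaled submatrix. For small
$\delta$, for $n\ge N(\delta)$, and for $\abs{T}\le\abs{\Omega}=\delta n$, it
bounds the probability that $\delta^{-1/2}\norm{\mA_{\Omega T}}\ge9$ by
$n^{-\mathrm{C}}$. This statement is contained in the following one.

\begin{cor}\label{cor:scaled}
If $\delta\in(0,1]$ and $\abs{T}\le\abs{\Omega}=\delta n$, then
$$
\Prob{\delta^{-1/2}\norm{\mA_{\Omega T}}\ge3}
\le3(n+1)^3\exp\bigl\{-\delta\sqrt n\bigr\}.
$$
\end{cor}

\section{Norms of random submatrices}\label{sec:proofs}

We first pass to independent selectors. Next we show that $\mA$ correlates
weakly two polynomials of low degree that are supported on the selected
coordinates. Iterating this fact bounds the moments of the norm, and the tail
bound follows.

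The framework is borrowed. The expansion in Section~\ref{sec:poly} is the
biased Walsh expansion \cite[Ch.~8]{OD14}. In the language of toy Fock space
\cite{Mey93}, the proof of Lemma~\ref{lem:key} compares multiplication by a
selector with the corresponding number operator. Trace moments have been
bounded before by restricting a multiplication operator to the lowest levels of
a graded space; Heidary's analysis of sparse subspace embeddings \cite{Hei26}
is a recent example. The principle that $q$ operations can record only $q$
coordinates is also familiar from Zhandry's compressed oracles \cite{Zha19}.
The contribution of this note is Lemma~\ref{lem:key}, which connects this
framework with \eqref{eqn:ds}.

\subsection{Reductions}

Theorem~\ref{thm:tail} is trivial if $\alpha$ or $\beta$ equals zero or one,
so assume that $\alpha,\beta\in(0,1)$. Let $\xi_1,\dots,\xi_n$ and
$\eta_1,\dots,\eta_n$ be independent 0--1 random variables, called
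\emph{selectors}, with $\Expect\xi_i=\alpha$ and $\Expect\eta_j=\beta$. Put
$$
\mR=\operatorname{diag}(\xi_1,\dots,\xi_n),\qquad
\mR'=\operatorname{diag}(\eta_1,\dots,\eta_n),\qquad
\mX=\mR\mA\mR'.
$$
A standard conditioning argument (compare \cite[Sec.~1.4]{JLR00}) lets us work
with $\mX$.

\begin{lemma}[Independent selectors]\label{lem:models}
For each $r\ge0$, we have
$\Prob{\norm{\mA_{\Omega T}}\ge r}\le(n+1)^2\,\Prob{\norm{\mX}\ge r}$.
\end{lemma}

\begin{proof}
Given that $\sum\xi_i=\alpha n$ and $\sum\eta_j=\beta n$, the norm of $\mX$ has
the same law as $\norm{\mA_{\Omega T}}$. This event has probability at least
$(n+1)^{-2}$, because a binomial variable with $n$ trials and integer mean $m$
has $m$ as the likeliest of its $n+1$ values. Indeed, the ratio
$(n-k)m/((k+1)(n-m))$ between the probabilities of $k+1$ and $k$ exceeds one
exactly when $k<m$.
\end{proof}

\subsection{Polynomials of low degree}\label{sec:poly}

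By a \emph{random vector} we mean a $\mathbb{C}^n$-valued function $\vu$ of the
selectors, and we write $\Lnorm{\vu}=(\Expect\norm{\vu}^2)^{1/2}$. The $4^n$
products
$$
\chi_{IJ}=\prod_{i\in I}\frac{\xi_i-\alpha}{\sqrt{\alpha(1-\alpha)}}\;
\prod_{j\in J}\frac{\eta_j-\beta}{\sqrt{\beta(1-\beta)}}
\qquad\text{for $I,J\subset\{1,\dots,n\}$}
$$
are orthonormal, so they form a basis for the functions of the $2n$ selectors.
Thus every random vector has an expansion with nonrandom coefficients
$\vu_{IJ}\in\mathbb{C}^n$, and Parseval's identity holds:
$$
\vu=\sum\nolimits_{I,J}\chi_{IJ}\,\vu_{IJ},
\qquad
\Expect\ip{\vu}{\vv}=\sum\nolimits_{I,J}\ip{\vu_{IJ}}{\vv_{IJ}}.
$$
We say that $\vu$ has \emph{degree at most $q$} if $\vu_{IJ}=\bm{0}$ whenever
$\abs{I}+\abs{J}>q$. A nonrandom matrix does not raise the degree. The matrix
$\mR$ raises it by at most one, since $\xi_i\chi_{IJ}$ is a linear combination
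of $\chi_{I\cup\{i\},J}$ and $\chi_{I\setminus\{i\},J}$. The same is true of
$\mR'$.

Fix an integer $q\ge1$, and abbreviate
$$
\kappa=\frac{q}{2\sqrt n}
\qquad\text{and}\qquad
\varrho=\sqrt\alpha+\sqrt\beta+\kappa.
$$

\begin{lemma}[Weak correlation]\label{lem:key}
Let $\vu$ and $\vv$ be random vectors with $\mR'\vu=\vu$ and $\mR\vv=\vv$. If
one of them has degree at most $q$, then
$$
\abs{\Expect\ip{\mA\vu}{\vv}}\le\varrho\,\Lnorm{\vu}\Lnorm{\vv}.
$$
\end{lemma}

\begin{proof}
Restrict each coefficient to the coordinates named in its own index:
$$
\tu=\sum\nolimits_{I,J}\chi_{IJ}\,\mP_J\vu_{IJ}
\qquad\text{and}\qquad
\tv=\sum\nolimits_{I,J}\chi_{IJ}\,\mP_I\vv_{IJ}.
$$
These operations are orthogonal projections, so they do not increase the $L_2$
norm.

First, we check that they change little. The $j$th coordinate of $\vu-\tu$
consists of the terms of $\vu(j)$ for which $j\notin J$. It therefore equals
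$\Expect_j\vu(j)$, where $\Expect_j$ averages over $\eta_j$ with the other
selectors held fixed. Since $\vu(j)=\eta_j\vu(j)$, the Cauchy--Schwarz
inequality gives
$$
\abs{\Expect_j\vu(j)}^2=\abs{\Expect_j[\eta_j\vu(j)]}^2
\le\beta\,\Expect_j\abs{\vu(j)}^2.
$$
Take expectations and sum over $j$, and then argue in the same way for $\vv$
with the selectors $\xi_i$. The result is
\begin{equation}\label{eqn:close}
\Lnorm{\vu-\tu}\le\sqrt\beta\,\Lnorm{\vu}
\qquad\text{and}\qquad
\Lnorm{\vv-\tv}\le\sqrt\alpha\,\Lnorm{\vv}.
\end{equation}

Second, only small submatrices of $\mA$ connect $\tu$ with $\tv$. By the degree
hypothesis, the terms with $\abs{I}+\abs{J}>q$ drop out of Parseval's identity.
For the remaining terms, \eqref{eqn:ds} gives $\norm{\mA_{IJ}}\le\kappa$. Hence
\begin{equation}\label{eqn:small}
\abs{\Expect\ip{\mA\tu}{\tv}}
\le\sum_{\abs{I}+\abs{J}\le q}
\norm{\mA_{IJ}}\norm{\mP_J\vu_{IJ}}\norm{\mP_I\vv_{IJ}}
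\le\kappa\,\Lnorm{\tu}\Lnorm{\tv}.
\end{equation}

Finally, write
$$
\ip{\mA\vu}{\vv}=\ip{\mA(\vu-\tu)}{\vv}+\ip{\mA\tu}{\vv-\tv}+\ip{\mA\tu}{\tv}.
$$
By \eqref{eqn:close}, \eqref{eqn:small}, and $\norm{\mA}\le1$, the expectations
of the three terms are at most $\sqrt\beta$, $\sqrt\alpha$, and $\kappa$ times
$\Lnorm{\vu}\Lnorm{\vv}$ in magnitude.
\end{proof}

\subsection{A moment bound}

The power method, applied to $\mX$, produces vectors of exactly the kind that
Lemma~\ref{lem:key} covers.

\begin{lemma}[Moments]\label{lem:moments}
It holds that $\Expect\norm{\mX}^{2q}\le n\varrho^{2q}$.
\end{lemma}

\begin{proof}
Fix an index $j$. Start from $\vx_0=\mR'\mathbf{e}_j$, and set
$$
\vx_{k+1}=\mR\mA\vx_k\quad\text{for even $k$},
\qquad
\vx_{k+1}=\mR'\mA^*\vx_k\quad\text{for odd $k$}.
$$
Then $\vx_k$ has degree at most $k+1$. It is fixed by $\mR'$ for even $k$ and
by $\mR$ for odd $k$. Because $\mR$ and $\mR'$ are orthogonal projectors,
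$\norm{\vx_{k+1}}^2$ equals $\ip{\mA\vx_k}{\vx_{k+1}}$ for even $k$ and
$\ip{\mA\vx_{k+1}}{\vx_k}$ for odd $k$. In either case, Lemma~\ref{lem:key}
yields
$$
\Lnorm{\vx_{k+1}}^2\le\varrho\,\Lnorm{\vx_k}\Lnorm{\vx_{k+1}}
\qquad\text{for $0\le k<q$.}
$$
It follows that $\Lnorm{\vx_q}\le\varrho^q$. Now $\vx_q=\mY\mathbf{e}_j$, where
$\mY=\cdots\mX\mX^*\mX$ is the alternating product with $q$ factors. Since
$\mY^*\mY=(\mX^*\mX)^q$, we conclude that
$$
\Expect\norm{\mX}^{2q}\le\Expect\operatorname{trace}(\mX^*\mX)^q
=\sum\nolimits_{j=1}^n\Expect\norm{\mY\mathbf{e}_j}^2\le n\varrho^{2q}.
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

Write $s=\sqrt\alpha+\sqrt\beta$. We may assume that $s+t\le1$, or else the
event is empty. We may also assume that $t\sqrt n\ge1$, or else the stated
bound exceeds one. Choose $q=\lfloor t\sqrt n\rfloor$, so that
$\varrho\le s+t/2$. By Markov's inequality and Lemma~\ref{lem:moments},
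$$
\Prob{\norm{\mX}\ge s+t}
\le n\left(\frac{s+t/2}{s+t}\right)^{2q}
\le n(1-t/2)^{2q}
\le n\econst^{-tq}
\le3n\,\econst^{-t^2\sqrt n}.
$$
The last step uses $tq\ge t^2\sqrt n-1$. Lemma~\ref{lem:models} finishes the
proof.\qed

\subsection{Proof of Corollaries~\ref{cor:main} and~\ref{cor:scaled}}

When $\alpha+\beta\le1/8$, we have
$\sqrt\alpha+\sqrt\beta\le\sqrt{2(\alpha+\beta)}\le1/2$. Take $t=1/5$ in
Theorem~\ref{thm:tail}, and note that $0.7^2<0.5$. For each $\eps>0$, the
resulting bound is less than $\exp\{-n^{1/2-\eps}\}$ once $n$ is large, and
$1/8\ge\econst^{-2/\eps}$ for $\eps<1/2$. This proves Corollary~\ref{cor:main}
and Theorem~\ref{thm:tropp}. For Corollary~\ref{cor:scaled}, take
$t=\sqrt\delta$.\qed

\section{Further Research Directions}\label{sec:future}

\begin{enumerate}
\item The quartercircle conjecture of \cite[Sec.~5]{Tro08a} proposes that
$2\sqrt{\delta(1-\delta)}$ bounds the expected norm of a random
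$\delta n\times\delta n$ submatrix of the DFT and is its limit. For
$\delta\le1/2$, Appendix~\ref{app:sharp} proves the upper bound as
$n\to\infty$. It does not settle the inequality for finite $n$.

\item The entry bound in \eqref{eqn:class} is used only to control
$\norm{\mA_{IJ}}$ for $\abs{I}+\abs{J}\le q$. Any better estimate for these
submatrices permits a larger $q$ and gives a smaller failure probability. How
large can $q$ be for the DFT of prime order, where there is no Dirac comb?

\item We have not addressed the least singular value of a random rectangular
submatrix, which is another question raised in \cite{Tro08a}.
\end{enumerate}

\appendix

\section{The Leading Constant}\label{app:sharp}

Adding angles in place of lengths at the end of the proof of
Lemma~\ref{lem:key} gives a better leading term.

\begin{thm}\label{thm:sharp}
If $\alpha+\beta\le1$, then Theorem~\ref{thm:tail} remains true with
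$\sqrt\alpha+\sqrt\beta$ replaced by
$$
\sigma=\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}.
$$
\end{thm}

The number $\sigma$ is the upper edge of the limiting singular value
distribution that Farrell \cite{Far11} found for random restrictions of the
DFT.

\begin{proof}
As before, assume that $\alpha,\beta\in(0,1)$. It suffices to prove
Lemma~\ref{lem:key} with $\varrho=\sigma+\kappa$, because
Lemma~\ref{lem:moments} and Section~\ref{sec:tail} then apply with $s=\sigma$.
We may assume that $\kappa\le1$ and that $\vu$ and $\vv$ are nonzero. After
multiplying $\vv$ by a phase, we have $\Expect\ip{\mA\vu}{\vv}\ge0$. Put
$$
\theta=\arcsin\sqrt\alpha,\qquad
\theta'=\arcsin\sqrt\beta,\qquad
\varphi=\arcsin\kappa.
$$
Then $\theta+\theta'\le\pi/2$ and $\sigma=\sin(\theta+\theta')$.

Measure angles between nonzero random vectors with the real inner product
$\operatorname{Re}\Expect\ip{\cdot}{\cdot}$. Since $\tu$ and $\tv$ are
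orthogonal projections of $\vu$ and $\vv$, the bounds \eqref{eqn:close} show
that they are nonzero and that $\angle(\vu,\tu)\le\theta'$ and
$\angle(\vv,\tv)\le\theta$. The maps
$$
\bm{V}\vx=\bigl(\mA\vx,\ (\mathbf{I}-\mA^*\mA)^{1/2}\vx\bigr)
\qquad\text{and}\qquad
\bm{W}\vy=(\vy,\ \bm{0})
$$
are isometries from $\mathbb{C}^n$ into $\mathbb{C}^{2n}$ with
$\ip{\bm{V}\vx}{\bm{W}\vy}=\ip{\mA\vx}{\vy}$. Thus \eqref{eqn:small} implies
that $\angle(\bm{V}\tu,\bm{W}\tv)\ge\pi/2-\varphi$, and the triangle inequality
for angles gives
$$
\angle(\bm{V}\vu,\bm{W}\vv)\ge\pi/2-(\theta+\theta'+\varphi).
$$
The function $g(x)=\sin\min\{x,\pi/2\}$ is concave on $[0,\infty)$ and vanishes
at zero, so it is subadditive. Therefore
$$
\frac{\Expect\ip{\mA\vu}{\vv}}{\Lnorm{\vu}\Lnorm{\vv}}
\le g(\theta+\theta'+\varphi)
\le g(\theta+\theta')+g(\varphi)=\sigma+\kappa.
\qedhere
$$
\end{proof}

We record two consequences. First, fix $\delta\in(0,1/2]$, and let
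$\abs{T}=\abs{\Omega}=\lfloor\delta n\rfloor$. Since the norm never exceeds
one, the choice $t=n^{-1/8}$ shows that
$$
\limsup_{n\to\infty}\,\Expect\norm{\DFT_{\Omega T}}\le2\sqrt{\delta(1-\delta)}.
$$
Second, suppose that $\abs{T}+\abs{\Omega}\le(1-\gamma)n$ for some
$\gamma\in(0,1)$. The identity
$\cos(\theta+\theta')\cos(\theta-\theta')=1-\alpha-\beta$ gives
$\cos(\theta+\theta')\ge\gamma$, whence $\sigma\le1-\gamma^2/2$. Taking
$t=\gamma^2/4$, we obtain
$$
\Prob{\norm{\DFT_{\Omega T}}\ge1-\gamma^2/4}
\le3(n+1)^3\exp\bigl\{-\gamma^4\sqrt n/16\bigr\}.
$$
So random spikes and sines remain strongly linearly independent, with high
probability, up to any fixed fraction of the dimension less than one.

\end{document}
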